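\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.8cm,textheight=24.5cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sur}{\mathcal S}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\GAlex}{\operatorname{GAlex}}
\newcommand{\Int}{\operatorname{int}}

\title[The prism two-knots lie in the standard four-sphere]
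{A short proof that the prism two-knots\\ lie in the standard four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For odd $n\geq3$, surgery on a section of a mapping torus of the prism
manifold $S^3/(Q_8\times C_n)$ produces two fibred two-knots in homotopy
four-spheres, one for each framing. Jab{\l}onowski recently showed that, for
$n=7$, both homotopy spheres are standard, the two knots are topologically
inequivalent, and no other fibred knot has the same quandle. We give a short
proof that works for every odd $n\geq3$. Standardness comes from a symmetry
of circle surgery, which lets us reverse a clasp of the Whitehead link and
reach a manifold with a torus action. Inequivalence comes from one Steenrod
square in a five-dimensional mapping torus.
\end{abstract}

\maketitle

\section{The main theorem and its background}\label{sec:intro}
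Fix an odd integer $n\geq3$. Let $\Gamma=Q_8\times C_n$, where
$C_n=\langle c\rangle$, and let $\theta$ be the automorphism of $\Gamma$
given by $i\mapsto j\mapsto k\mapsto i$ and $c\mapsto c^{-1}$. The
\emph{prism quandle} $P_n=\GAlex(\Gamma,\theta)$ is the set $\Gamma$ with the
operation $a*b=\theta(ab^{-1})b$. The group that goes with it is
\[
 G_n=\Gamma\rtimes\langle t\rangle,\qquad t^{-1}gt=\theta(g)\quad(g\in\Gamma).
\]
The prism manifold $N_n=S^3/\Gamma$ has an isometry $\bar f$ inducing
$\theta$, whose mapping torus $M_n$ has fundamental group $G_n$. A section
representing $t$ has two framings. The corresponding surgeries are homotopy
four-spheres $\Sigma_\pm(n)$, with belt spheres $K_\pm$.
Section~\ref{sec:construction} gives the details.

\begin{mainthm}
Let $n\geq3$ be odd.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The manifolds $\Sigma_+(n)$ and $\Sigma_-(n)$ are diffeomorphic to $S^4$.
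\item The knots $K_\pm$ are smooth and fibred, with quandle $P_n$, group
$G_n$ and fibre $N_n\setminus\Int D^3$. The isometry $\bar f$ has order six
and represents their unpointed closed monodromy class.
\item The exteriors of $K_+$ and $K_-$ are diffeomorphic, but no
homeomorphism $\Sigma_+(n)\to\Sigma_-(n)$ takes $K_+$ to $K_-$, whatever its
effect on orientations. So the exterior determines neither knot.
\item Up to reversal of its orientation, a smooth oriented fibred two-knot
with quandle $P_n$ in a smooth homotopy four-sphere is equivalent to exactly
one of $K_+$ and $K_-$.
\end{enumerate}
\end{mainthm}

The case $n=7$ is the Main Theorem of Jab{\l}onowski \cite{Jab}.

\subsection{The prism problem and the case \texorpdfstring{$n=7$}{n=7}}
Yoshikawa \cite{Yoshikawa} realized the groups $G_n$ by fibred knots in
homotopy four-spheres. These knots reappear in the work of Plotnick and Suciu
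\cite[Section~5]{PS}, who left open both the smooth type of the ambient
manifolds and whether the knots are determined by their exteriors.
Constructions of Kanenobu \cite{Kanenobu} and Teragaito \cite{Teragaito} give
realizations in $S^4$ for $n=3,5,11,13,19,21,27$, and Hillman asked about the
remaining values \cite[Sections~15.1 and~18.8]{Hillman}. A fuller history is
in \cite[Section~1]{Jab}. We know of no earlier treatment of general $n$.

To prove standardness for $n=7$, Jab{\l}onowski identifies the orbit orbifold
of a circle action on $M_7$ with a surgery on the Whitehead link. He places
the surgery circle over a belt around a clasp, and trades its two framings
for two Dehn fillings of the belt. One resulting manifold is recognized by
Chen's classification of fixed-point-free circle actions, and the other by the
theorem of Fintushel and Pao. He distinguishes the knots by computing
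Teichner's secondary invariant of their threefold branched covers in
$\Omega_4^{\mathrm{Spin}}(BQ_8)$.

We take from \cite{Jab} the Whitehead link, the belt, and the idea of trading
a surgery for a filling. The new step is to make the trade twice. This
\emph{reverses} the clasp, for both framings at once, and turns the Whitehead
link into a torus link. One more trade then leads to $S^3\times S^1$. The link
model itself is verified by a short group calculation. As a result we need
neither the orbifold identification nor any classification of circle actions.
Our proof of inequivalence uses no bordism and never has to specify which
framing is which. No result of \cite{Jab} is assumed. That paper also proves
facts beyond the statement above, for instance that the threefold branched
covers are not homotopy equivalent, and we do not reprove those.

\subsection{Organization}
Sections~\ref{sec:construction} and~\ref{sec:rigidity} construct the knots and
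show that there are no others. They follow the outline of
\cite[Sections~2--3]{Jab} and, like that paper, use elliptization and the
mapping class group of $N_n$. Section~\ref{sec:exchange} proves the exchange
lemma that makes the trades. It is a form of the symmetry of Montesinos twins
\cite{Montesinos,Plotnick84}; compare \cite{BS} and \cite[Section~8]{Jab}.
Section~\ref{sec:whitehead} gives the link model, and
Section~\ref{sec:standard} proves standardness. Its last step is in the spirit
of the work of Gordon and Pao on twist spins \cite{Gordon,Pao}.

Section~\ref{sec:inequivalent}, which depends only on
Section~\ref{sec:construction}, distinguishes the knots. It starts from Gluck's
criterion \cite{Gluck} and passes to a cover of odd degree, as in
\cite{Plotnick86,PS}. Its external inputs are the uniqueness of topological
normal bundles and the mod-two cohomology ring of $Q_8$.
Section~\ref{sec:consequences} assembles the Main Theorem.

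\section{The two framed surgeries}\label{sec:construction}
\subsection{Conventions}
Manifolds are smooth and connected unless we say otherwise, and
diffeomorphisms need not preserve orientation. Surgery on a circle $\delta$ in
an orientable four-manifold $Y$ replaces a tube $S^1\times D^3$ by
$D^2\times S^2$; the \emph{belt sphere} is $\{0\}\times S^2$. Two
trivializations of the tube differ by a loop in $O(3)$, which we call
\emph{essential} if it is not homotopic to a constant. Constant loops extend
over $D^2\times S^2$ and preserve the belt sphere. So there are two framings
to consider, and they differ by an essential loop. We write
$\Sur(Y,\delta)$ for the set of diffeomorphism types of the two surgered
manifolds. By general position, homotopic circles in $Y$ are ambiently
isotopic. Hence only the free homotopy class of the unoriented circle matters.

\begin{definition}[Equivalence and monodromy]
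Oriented two-knots are \emph{equivalent} if a diffeomorphism of the ambient
manifolds takes one to the other, respecting the orientations of the knots.
A two-knot is \emph{fibred} if the projection of the boundary $S^1\times S^2$
of its exterior to $S^1$ extends to a fibration of the exterior. Gluing in
$S^1\times D^3$ then gives a bundle with closed fibre. The monodromy of this
bundle, up to isotopy and conjugation, is the \emph{unpointed closed monodromy
class}.
\end{definition}

If an oriented two-knot has group $\pi$ and positive meridian $t$, then its
peripheral subgroup is $\langle t\rangle$. Its fundamental quandle is
therefore the coset space $\langle t\rangle\backslash\pi$ with the operation
\cite{Joyce,FR}
\begin{equation}\label{eq:coset}
 \langle t\rangle a*\langle t\rangle b=\langle t\rangle ab^{-1}tb .
\end{equation}

\subsection{The mapping torus and its section}
Regard $S^3$ as the unit quaternions, and put $\zeta=e^{2\pi i/n}$ and
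$\omega=\frac12(-1+i+j+k)$. Let $(q,c^r)\in\Gamma$ act by
$p\mapsto qp\zeta^{-r}$. A fixed point would make $q$ conjugate to $\zeta^r$,
and their orders are coprime, so the action is free. The isometry
$f(p)=\omega^{-1}pj$ satisfies $fgf^{-1}=\theta(g)$ for $g\in\Gamma$. It
induces an isometry $\bar f$ of $N_n=S^3/\Gamma$, with mapping torus
\begin{equation}\label{eq:M}
 M_n=(S^3\times\RR)/G_n,\qquad t(p,s)=(\omega pj^{-1},s+1).
\end{equation}
Let $\gamma$ be a section of $M_n\to S^1$ representing $t$, and let $E$ be the
complement of an open fibrewise tube about it. The two surgeries on $\gamma$
give the pairs $(\Sigma_\pm(n),K_\pm)$. We orient the knots so that $t$ is the
positive meridian. The choice of labels $\pm$ will play no role.

\begin{proposition}[The candidates]\label{prop:candidates}
The commutator subgroup of $G_n$ is $\Gamma$. The manifolds $\Sigma_\pm(n)$
are homotopy four-spheres, both knots have exterior $E$, and part~(ii) of the
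Main Theorem holds.
\end{proposition}
\begin{proof}
In a quotient of $G_n$ in which $t$ is central we have $i=j=k=ij$ and $c^2=1$,
so $\Gamma$ dies. Thus $G_n'=\Gamma$, and $t$ normally generates
$G_n=\pi_1(M_n)=\pi_1(E)$. So $\Sigma_\pm(n)$ is simply connected. Its Euler
characteristic is $\chi(M_n)+2=2$, so it is a homotopy sphere.

The fibration of $M_n$ restricts to a fibration of $E$ with fibre
$N_n\setminus\Int D^3$. Capping the fibres restores $M_n$, so the closed
monodromy class is that of $\bar f$. We have $f^6=-1\in\Gamma$, and $\theta$
has order six on $H_1(N_n)=\FF_2^2\oplus\ZZ/n$. Hence $\bar f$ has order six.
Finally, $\Gamma$ is a set of representatives for
$\langle t\rangle\backslash G_n$, and on it \eqref{eq:coset} reads
$a*b=\theta(ab^{-1})b$.
\end{proof}

\section{Weight circles and the reduction to two knots}\label{sec:rigidity}
When an isomorphism $H_1(Y)\cong\ZZ$ is fixed, we call the image of a loop its
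\emph{degree}. A \emph{weight circle} is an embedded circle of degree $\pm1$.
Teragaito \cite{Addendum} used the following observation for lens-space fibres.

\begin{lemma}[Abelian commutator subgroup]\label{lem:conjugate}
If $\pi/\pi'\cong\ZZ$ and $\pi'$ is abelian, then all elements of degree one
in $\pi$ are conjugate.
\end{lemma}
\begin{proof}
Let $t$ have degree one. The map $a\mapsto ata^{-1}t^{-1}$ is an endomorphism
of $\pi'$. Its image is normal in $\pi$ and has abelian quotient, so the image
is $\pi'$. Hence every element of $\pi't$ has the form $ata^{-1}$.
\end{proof}

\begin{lemma}[Weight circles in $M_n$]\label{lem:weight}
Every weight circle in $M_n$ is carried onto $\gamma$ by a diffeomorphism.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conjugate} for $G_n/\{\pm1\}$, an element of degree one is
conjugate to $t$ or to $(-1)t$. The map $(p,s)\mapsto(pi,s)$ commutes with
$\Gamma$, and it conjugates $t$ to $(-1)t$ because $ij=-ji$. It descends to a
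diffeomorphism of $M_n$ that exchanges the two possibilities.
\end{proof}

We use two facts from three-manifold topology. First, a closed three-manifold
with fundamental group $\Gamma$ is diffeomorphic to $N_n$. This is Perelman's
elliptization theorem \cite{MT} together with the classification of spherical
space forms. Second, $\pi_0\operatorname{Diff}(N_n)\cong S_3\times C_2$ has
order twelve. See \cite{McCullough} or
\cite[Table~1 and Theorem~1.2.1]{HKMR} for the classification and for this
group.

\begin{proposition}[Recognition of $M_n$]\label{prop:recognition}
Let $Y$ be a closed four-manifold that fibres over $S^1$. If $H_1(Y)\cong\ZZ$
and $\pi_1(Y)'\cong\Gamma$, then $Y$ is diffeomorphic to $M_n$.
\end{proposition}
\begin{proof}
We may take the fibre to be connected. Its group is then $\pi_1(Y)'$, so the
fibre is $N_n$. Consider the isometries $p\mapsto apb$, with $a$ in the binary
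octahedral group and $b\in\{1,j\}$. On $H_1(N_n)=\FF_2^2\oplus\ZZ/n$ they
induce all twelve elements of $GL_2(\FF_2)\times\{\pm1\}$. The action on $H_1$
therefore identifies the mapping class group with this group.

Since $H_1(Y)\cong\ZZ$, the monodromy $\varphi$ has $\varphi_*-1$ invertible on
$H_1(N_n)$. So its first component has order three and its second is $-1$.
The only such classes are those of $\bar f^{\pm1}$, and both have mapping
torus $M_n$.
\end{proof}

\begin{theorem}[At most two knots]\label{thm:rigidity}
Let $K$ be an oriented fibred two-knot with quandle $P_n$ in a homotopy
four-sphere $\Sigma$. Then the unoriented pair $(\Sigma,K)$ is diffeomorphic
to one of the pairs $(\Sigma_\pm(n),K_\pm)$.
\end{theorem}
\begin{proof}
The knot group $\pi$ is generated by meridians. By \eqref{eq:coset}, the
permutation group generated by the right translations of the quandle is
therefore the image of $\pi$ acting on $\langle t\rangle\backslash\pi$. Its
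commutator subgroup is the image of $\pi'$, and $\pi'$ acts freely. So the
quandle determines $\pi'$, and comparison with $K_+$ gives $\pi'\cong\Gamma$.

By Proposition~\ref{prop:recognition}, gluing $S^1\times D^3$ to the exterior
of $K$ gives $M_n$. The pair $(\Sigma,K)$ is recovered by surgery on
$S^1\times\{0\}$, which is a weight circle. Apply Lemma~\ref{lem:weight}.
\end{proof}

\section{Exchanging a filling slope and a surgery circle}\label{sec:exchange}
Let $Z$ be a compact orientable four-manifold with $\partial Z=T^3$. For a
primitive class $u\in H_1(\partial Z)$, the \emph{filling} $Z(u)$ is obtained
by attaching $D^2\times T^2$ so that $\partial D^2$ represents $u$. It depends
only on $\pm u$, because diffeomorphisms of $T^3$ are isotopic to linear ones,
and linear ones preserving $\pm[\partial D^2]$ extend over $D^2\times T^2$.

Suppose that $u,v$ extend to a basis of $H_1(\partial Z)$. Represent $v$ by a
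straight circle in $\partial Z\subset Z(u)$. Frame it by two
translation-invariant vector fields on $\partial Z$ and the normal to
$\partial Z$. Let $Z[u,v]$ be the result of surgery on this framed circle in
$Z(u)$. The signs of $u$ and $v$ do not affect it.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
If $u,v$ extend to a basis, then
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $Z[u,v]\cong Z[u,v\pm2u]$, and $\Sur(Z(u),v)=\{Z[u,v],\,Z[u,v\pm u]\}$
for either sign;
\item $Z[u,v]\cong Z[v,u]$;
\item $\Sur(Z(u),v)=\Sur(Z(u+2v),v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\partial Z=S_u\times S_v\times S^1$, where the circles
$S_u=\partial D_u$ and $S_v=\partial D_v$ represent $u$ and $v$. Thus
$Z(u)=Z\cup(D_u\times S_v\times S^1)$.

(i) The class $v+ru$ is represented by $s\mapsto(s^r,s,1)$, for $s\in S^1$.
Its framing consists of the radial and angular directions of $D_u$ and the
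direction of the last factor. Shrinking the radius moves this circle to
$\{0\}\times S_v\times\{1\}$. The framing becomes the product framing with $r$
full turns in the plane of $D_u$. This loop in $O(3)$ is essential exactly
when $r$ is odd.

(ii) Divide the last factor into two arcs $I$ and $I'$. By the case $r=0$
above, $Z[u,v]$ is obtained by removing $(D_u\times I')\times S_v$ and
inserting $\partial(D_u\times I')\times D_v$. So, with corners rounded,
\[
 Z[u,v]=Z\cup(D_u\times S_v\times I)\cup(S_u\times D_v\times I')
         \cup(D_u\times D_v\times\partial I).
\]
The same construction in $Z(v)$, with $I$ in place of $I'$, gives the same
union.

(iii) Put $u'=u+2v$. For both $w=v$ and $w=u+v$ we have $u'=2w\pm u$. Hence
(i) and (ii) give
\[
 Z[u,w]\cong Z[w,u]\cong Z[w,u']\cong Z[u',w].
\]
Since $u+v=-(v-u')$, part~(i) shows that these two values of $w$ account for
both framings of $v$, in $Z(u)$ and also in $Z(u')$.
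\end{proof}

\section{A Whitehead-link model for the mapping torus}\label{sec:whitehead}
We recall some standard facts on two-bridge links; see \cite[Chapter~12]{BZ}.
The Whitehead link $J\cup W$ is the two-bridge link with fraction $8/3$. Its
Schubert normal form gives the group presentation
\begin{equation}\label{eq:whitehead}
 \langle x,y\mid x\lambda=\lambda x\rangle,\qquad
 \lambda=(yxy^{-1}x^{-1})(y^{-1}xyx^{-1}),
\end{equation}
where $x$ and $y$ are meridians of $J$ and $W$, and $\lambda$ is a preferred
longitude of $J$. (The seven letters of $\lambda x$ record the undercrossings
of $J$, with exponents $(-1)^{\lfloor 3r/8\rfloor}$ for $r=1,\dots,7$.) It
will not matter which mirror image this describes.

In the five-crossing Conway diagram $C(2,1,2)$, the outer twist regions are
clasps between $J$ and $W$. Let $A$ be a small unknot around the two strands
of the last clasp, with meridian $\mu$ and preferred longitude $\ell$. Let $X$
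be the exterior of $J\cup W\cup A$. The circle $A$ links each of $J$ and $W$
once, and $J$ and $W$ have linking number zero. So we may choose orientations
such that
\begin{equation}\label{eq:linking}
 \ell=y-x,\qquad\lambda=\pm\mu\qquad\text{in }H_1(X)=\ZZ\langle x,y,\mu\rangle.
\end{equation}
This may require replacing $y$ by $y^{-1}$, which only interchanges the two
factors of $\lambda$ in \eqref{eq:whitehead}. Those factors will be equal in
the group we use.

Dehn filling along $\pm\mu+2\ell$ inserts two full twists in the strands
through $A$, and it preserves the meridians $x$ and $y$
\cite[Chapter~9]{Rolfsen}. Orient $\mu$ so that filling along $\mu+2\ell$
changes $C(2,1,2)$ into $C(2,1,-2)$. Since
\begin{equation}\label{eq:fraction}
 2+\frac1{1+\frac12}=\frac83,\qquad 2+\frac1{1-\frac12}=4,
\end{equation}
the new link is the torus link $T(2,4)$, up to mirror image.

Choose the integer $m$ with $n=|4m-3|$; for $n=7$ it is $-1$. Let $z$ denote
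the circle factor of $X\times S^1$. Define $Z$ by filling the boundary
components of $X\times S^1$ at $W$ and at $J$ along
\[
 2y-z\qquad\text{and}\qquad 3x+m\lambda-z,
\]
respectively. Then $H_1(\partial Z)$ has basis $\mu,\ell,z$. By
\eqref{eq:linking}, the group $H_1(Z)$ is free on $\mu$ and $\ell$, and in it
\begin{equation}\label{eq:homology}
 x=2\ell\pm m\mu,\qquad y=x+\ell,\qquad z=2y.
\end{equation}

\begin{proposition}[The link model]\label{prop:model}
The filling $Z(\mu)$ is diffeomorphic to $M_n$, and $\ell$ is a weight circle
in it.
\end{proposition}
\begin{proof}
By \eqref{eq:homology}, $H_1(Z(\mu))$ is infinite cyclic on $\ell$, and $z$
has degree six. We check the other two hypotheses of
Proposition~\ref{prop:recognition}.

\emph{The fibration.} Rotation of the circle factor extends over the three
fillings, since translations of $T^3$ extend to an action on $D^2\times T^2$.
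By averaging, represent the degree by an invariant closed one-form. Its value
on the vector field generating the action is constant, by Cartan's formula.
The constant is nonzero because $\deg z\neq0$. So the form has no zeros, and
integrating it gives a fibration over $S^1$, as in \cite{Tischler}.

\emph{The commutator subgroup.} By van Kampen's theorem,
\[
 \pi=\pi_1(Z(\mu))=\langle x,y,z\mid z\text{ central},\
 x\lambda=\lambda x,\ y^2=z=x^3\lambda^m\rangle .
\]
Put $q=yxy^{-1}x^{-1}$ and $q_r=x^rqx^{-r}$. Since $y^2$ is central,
\[
 \lambda=q^2=q_r^2,\qquad yxy^{-1}=qx,\qquad yqy^{-1}=q^{-1}.
\]
Also $q_3=q_0$, because $x^3=z\lambda^{-m}$ commutes with $q$. Thus
$H=\langle q_0,q_1,q_2\rangle$ is normalized by $x$. The displayed formulas
show that it is normalized by $y$ as well, so $H=\pi'$. Conjugating
$x^3\lambda^m=z$ by $y$ gives $(qx)^3\lambda^{-m}=x^3\lambda^m$, that is,
\[
 q_0q_1q_2=\lambda^{2m}.
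\]
Now $\lambda$ is central in $H$, and $H/\langle\lambda\rangle$ is a quotient
of the Klein four-group. Moreover,
\[
 [q_0,q_1]=(q_0q_1)^2\lambda^{-2}=(\lambda^{2m}q_2^{-1})^2\lambda^{-2}
 =\lambda^{4m-3}.
\]
This commutator is central in $H$, so its square is $[q_0^2,q_1]=1$. Hence
$\lambda^{2n}=1$ and $|H|\leq8n$.

Conversely, let $\varepsilon=(-1)^{m+1}\in Q_8$, and consider the assignment
\[
 x\longmapsto\varepsilon ct^2,\qquad y\longmapsto it^3,\qquad
 z\longmapsto(-1)t^6
\]
in $G_n$. The image of $z$ is central and equals that of $y^2$. We find
$q\mapsto(-k)c^{-2}$, so $\lambda\mapsto(-1)c^{-4}$, which commutes with
$\varepsilon ct^2$. Finally
$x^3\lambda^m\mapsto\varepsilon(-1)^mc^{3-4m}t^6=(-1)t^6$. So the assignment
defines a homomorphism $\pi\to G_n$. The images $(-k)c^{-2}$ and $(-i)c^{-2}$
of $q_0$ and $q_1$ generate $\Gamma$, which has order $8n$. Therefore
$H\cong\Gamma$.
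\end{proof}

\section{Reversing the clasp: both homotopy spheres are standard}
\label{sec:standard}

\begin{theorem}[Standardness]\label{thm:standard}
The manifolds $\Sigma_+(n)$ and $\Sigma_-(n)$ are diffeomorphic to $S^4$.
\end{theorem}
\begin{proof}
\emph{Step 1: reversing the clasp.} Put $Y=Z(\mu+2\ell)$. By
Proposition~\ref{prop:model} and Lemmas~\ref{lem:weight}
and~\ref{lem:exchange}(iii),
\begin{equation}\label{eq:reversed}
 \{\Sigma_+(n),\Sigma_-(n)\}=\Sur(Z(\mu),\ell)=\Sur(Y,\ell).
\end{equation}
By \eqref{eq:homology}, $H_1(Y)$ is infinite cyclic on $\ell$, and in $Y$
\begin{equation}\label{eq:degrees}
 \deg x\ \text{is even},\qquad\deg y=\deg x+1,\qquad\deg z=2\deg y.
\end{equation}
By \eqref{eq:fraction}, $Y$ is a filling of both boundary components of
$V\times S^1$, where $V$ is the exterior of $T(2,4)$. We still call the
components of this link $J$ and $W$. Let $Z'$ be the result of filling at $J$
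only, so that $Y=Z'(u)$ with $u=2y-z$.

Realize the two components as the unknots $\{w_2=\pm w_1^2\}$ in
$S^3\subset\CC^2$. They are regular orbits of the action
$s\cdot(w_1,w_2)=(sw_1,s^2w_2)$. Thus $V$ is Seifert fibred over an annulus
with one cone point, of order two. A regular fibre $h$ is central in
$\pi_1(V)$, and
\[
 \pi_1(V)/\langle h\rangle=\langle y,e\mid e^2=1\rangle,\qquad
 h=\pm2x\pm2y\ \text{ in }H_1(V),
\]
where $e$ is the exceptional fibre. The classes $y,h,z$ form a basis of
$H_1(\partial Z')$.

\emph{Step 2: moving the circle to $\partial Z'$.} The quotient of $\pi_1(Y)$
by the central subgroup $\langle h,z\rangle$ is generated by $y$ and $e$, and
there $y^2=e^2=1$. So $\langle ye,h,z\rangle$ is an abelian subgroup of index
at most two, and $\pi_1(Y)'$ is abelian. By Lemma~\ref{lem:conjugate}, we may
replace $\ell$ in $\Sur(Y,\ell)$ by any weight circle of $Y$.

By \eqref{eq:degrees}, the degrees of $h$ and $z$ generate $2\ZZ$, and
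$\deg y$ is odd. So some class $v\in y+\ZZ h+\ZZ z$ in $H_1(\partial Z')$ has
degree one. As $u$ is primitive and has degree zero, $u,v$ extend to a basis.
By \eqref{eq:reversed} and Lemma~\ref{lem:exchange}(i) and~(ii), each of
$\Sigma_\pm(n)$ is diffeomorphic to
\[
 Z'[u,w]\cong Z'[w,u]\qquad\text{with }w=v\text{ or }w=u-v.
\]
It is therefore obtained by surgery on a circle in $Z'(w)$. In both cases
$w=y+ah+bz$ for some integers $a$ and $b$.

\emph{Step 3: recognizing $Z'(w)$.} The torus $T^2$ acts on $V\times S^1$, and
the orbits of its two factors represent $h$ and $z$. Let
$\rho\colon V\times S^1\to S^1$ be the argument of
$(w_2-w_1^2)/(w_2+w_1^2)$ or of its reciprocal, chosen to have degree one on
$y$. This function is invariant, so
\[
 p\longmapsto\bigl(\rho(p)^a,\rho(p)^b\bigr)\cdot p
\]
is a diffeomorphism of $V\times S^1$. On the boundary component at $W$ it
takes $y$ to $w$. Filling $V\times S^1$ along $y$ gives the product of $S^1$
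with the exterior of the unknot $J$, which is $D^2\times T^2$. The same is
then true of filling along $w$.

Thus $Z'(w)$ is the union of two copies of $D^2\times T^2$ along their
boundary. Their two meridians lie in a rank-two summand of $H_1(T^3)$. Hence
$Z'(w)\cong L\times S^1$, where $L$ is a union of two solid tori. Surgery on
our circle makes this manifold simply connected, so the circle generates the
abelian group $\pi_1(L)\times\ZZ$. It follows that $L\cong S^3$ and that the
circle is isotopic to $\{\mathrm{pt}\}\times S^1$. Its exterior is
$D^3\times S^1$, over which every change of framing extends. So either surgery
gives $(D^3\times S^1)\cup(S^2\times D^2)=S^4$.
\end{proof}

\section{No homeomorphism identifies the two knots}\label{sec:inequivalent}

\begin{definition}[Twisting a circle]
A self-homeomorphism $F$ of a four-manifold \emph{twists} a smooth circle
$\delta$ if, on some smooth tube $S^1\times D^3$ about $\delta$, it has the
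form
\[
 F(s,p)=(s^{\pm1},R(s)p)
\]
for an essential loop $R\colon S^1\to O(3)$.
\end{definition}

Changing the trivialization by a loop $B$ replaces $R(s)$ by
$B(s^{\pm1})^{-1}R(s)B(s)$, which is again essential.

Put $N_1=S^3/Q_8$. The next proposition is a close relative of Hendriks's
theorem on rotations about two-spheres \cite{Hendriks}, and we prove it
directly. Detecting such a rotation by $w_2$ of a bundle is a familiar device;
see for example \cite{KM}. Cohomology in this section has coefficients in
$\FF_2$. We use the ring \cite[Chapter~IV]{AM}
\[
 H^*(Q_8)=\FF_2[a,b,d]/(a^2+ab+b^2,\ a^2b+ab^2),\qquad |a|=|b|=1,\quad|d|=4,
\]
which also enters the bordism computation of \cite[Section~9]{Jab}. The
relations give $a^3=b^3=a^2b^2=0$, so every monomial of degree at least four
in $a,b$ vanishes. The map $H^r(Q_8)\to H^r(N_1)$ is bijective for $r\leq2$
and injective for $r=3$, where both groups are $\FF_2$. So $a$ and $b$
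generate the ring $H^*(N_1)$.

\begin{proposition}[No twisting in the product]\label{prop:notwist}
No homeomorphism of $N_1\times S^1$ twists a circle homotopic to
$\{\mathrm{pt}\}\times S^1$.
\end{proposition}
\begin{proof}
Suppose that $F$ twists such a circle $\delta$. After conjugating by a
diffeomorphism, we may assume that $\delta=\{[1]\}\times S^1$ and that the
tube is the product of a round ball with $S^1$. Then $F$ acts on
$\pi_1=Q_8\times\ZZ$ by an automorphism of each factor. Every automorphism of
$Q_8$ is conjugation by a unit quaternion $g$. The isometry
$([p],s)\mapsto([gpg^{-1}],s^{\pm1})$ acts on the tube by a constant loop.
Composing $F$ with such an isometry, we may assume that it induces the
identity on $\pi_1$. In particular, $F(s,p)=(s,R(s)p)$ on the tube.

The mapping torus $U$ of $F$ is a closed topological five-manifold with
$\pi_1(U)=Q_8\times\ZZ^2$. It contains the torus $T=\delta\times S^1$, with a
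normal vector bundle $\nu$ glued by $R$. The loop $R$ is homotopic to the sum
of one full turn of a plane and a constant $\pm1$. So $\nu$ is the sum of an
oriented plane bundle of odd Euler number and a line bundle, and
$w_2(\nu)\neq0$. The Thom class $\tau\in H^3(U,U\setminus T)$ therefore
satisfies $\Sq^2\tau=w_2(\nu)\,\tau\neq0$. Since
$H^5(U,U\setminus T)\to H^5(U)$ is an isomorphism,
\begin{equation}\label{eq:sq}
 \Sq^2\colon H^3(U)\to H^5(U)\quad\text{is nonzero.}
\end{equation}

On the other hand, $\pi_1(U)$ provides classes $a,b\in H^1(U)$ pulled back
from $Q_8$, and classes $\sigma_1,\sigma_2\in H^1(U)$ pulled back from the two
factors $\ZZ$. Their restrictions generate the cohomology ring of the fibre
$N_1\times S^1$. By the Leray--Hirsch theorem they generate $H^*(U)$. So
$H^*(U)$ is spanned by products $\alpha\sigma$, where $\alpha$ is a monomial
in $a,b$ and $\sigma$ is a monomial in $\sigma_1,\sigma_2$. As
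$\sigma_1^2=\sigma_2^2=0$, the Cartan formula gives
$\Sq^2(\alpha\sigma)=(\Sq^2\alpha)\sigma$. If $|\alpha|\leq1$, then
$\Sq^2\alpha=0$ for degree reasons. If $|\alpha|\geq2$, then $\Sq^2\alpha$ is
a sum of monomials of degree at least four in $a,b$, and again it vanishes.
This contradicts \eqref{eq:sq}.
\end{proof}

\begin{theorem}[Topological inequivalence]\label{thm:inequivalent}
The pairs $(\Sigma_+(n),K_+)$ and $(\Sigma_-(n),K_-)$ are not homeomorphic.
\end{theorem}
\begin{proof}
Suppose that they are. The normal vector bundle of a locally flat surface in a
four-manifold is unique up to bundle isomorphism and ambient isotopy
\cite[Section~9.3]{FQ}. So we may assume that the homeomorphism is a bundle
map near the knots. Every homeomorphism of $S^2$ is isotopic to an isometry,
and every map $S^2\to GL_2(\RR)$ is homotopic to a constant. We may therefore
assume that the map between the two copies of $D^2\times S^2$ is the product
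of the identity or complex conjugation on $D^2$ with an isometry of $S^2$.

These two copies are attached to $E$ by framings that differ by an essential
loop. Hence the induced homeomorphism of $E$ has the form
$(s,p)\mapsto(s^{\pm1},R(s)p)$ on $\partial E=S^1\times S^2$, with $R$
essential. The same formula extends it to a homeomorphism $F$ of $M_n$ that
twists $\gamma$.

Take the fixed point $(1,0)\in\gamma$ as base point. Then $F_*(t)=t^{\pm1}$.
Also $F_*$ preserves $Q_8$, the unique Sylow two-subgroup of $G_n'$. So $F$
lifts to a based homeomorphism of the cover with group
$Q_8\times\langle t^3\rangle$. Let $\delta$ be the component of the preimage
of $\gamma$ through the base point. It covers $\gamma$ three times and
represents $t^3$. The lift of $F$ twists $\delta$, because $s\mapsto R(s^3)$
is essential.

By \eqref{eq:M}, $t^3(p,s)=(pj,s+3)$. So the map
$(p,s)\mapsto(pe^{\pi js/6},s)$ identifies $N_1\times\RR/3\ZZ$ with this
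cover, and the circle factor represents $t^3$. This contradicts
Proposition~\ref{prop:notwist}.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{proof}[Proof of the Main Theorem]
Part~(i) is Theorem~\ref{thm:standard}. Proposition~\ref{prop:candidates}
gives part~(ii) and the common exterior, and Theorem~\ref{thm:inequivalent}
gives the rest of part~(iii). Part~(iv) follows from
Theorems~\ref{thm:rigidity} and~\ref{thm:inequivalent}.
\end{proof}

In particular, the questions recalled in Section~\ref{sec:intro} have the
following answer for the whole prism family.

\begin{corollary}[The prism family]
For every odd $n\geq3$, the group $G_n$ and the quandle $P_n$ are realized by
a smooth fibred two-knot in the standard $S^4$. Every homotopy four-sphere
containing a smooth fibred two-knot with quandle $P_n$ is standard, and no
such knot is determined by its exterior.
\end{corollary}

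\end{document}
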